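# Near-linear and sharp bounds for directed temporal exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garlet Milani, Picasarri-Arrieta, Tang and Wu proved that an always-strong temporal digraph on $n$ vertices can be explored in $O(cn)$ snapshots if no vertex ever has more than $c$ non-neighbours. We sharpen this theorem and extend it to much larger classes.

If every snapshot has a closed spanning walk passing through each vertex at most $\Delta$ times, then $O(\Delta n\log^3 n)$ snapshots suffice. This covers directed cycles. It also covers connected undirected graphs of maximum degree $\Delta$, for which the best bound was $O(n^{3/2}\sqrt{\Delta\log n})$. For always-strong temporal digraphs of independence number at most $\alpha\ge2$, we show that the required lifetime is $\Theta(\alpha n\log(2n/\alpha))$ and determine the leading constant. This proves a conjecture of the above authors. Under their original hypothesis we obtain the optimal bound $(1+o(1))cn$.

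We also disprove their conjectured extension to always-unilateral temporal digraphs. There, a quadratic lifetime can be necessary even if each snapshot is a tournament with one arc deleted.

## 1 Introduction

A *temporal digraph* $D$ is a sequence $D_1,\dots,D_t$ of digraphs, its *snapshots*, on a common set of $n$ vertices. Its *lifetime* is $\ell(D)=t$. In each snapshot a *temporal walk* either waits or follows one arc, and a *temporal exploration* is a temporal walk that visits every vertex. The exploration problem goes back to Michail and Spirakis [14]. The question of which lifetime forces an exploration has mostly been studied for undirected graphs [1, 2, 4, 5, 8, 9, 10].

The directed case was taken up by Garlet Milani, Picasarri-Arrieta, Tang and Wu [12]. Call $D$ *always-strong* if all snapshots are strongly connected. Call it *always-unilateral* if, in every snapshot, any two vertices are joined by a directed path in at least one direction. Let $\bar\delta(D)$ be the largest number of non-neighbours of a vertex in a snapshot. The two main upper bounds of [12] are $O(n^2)$ for always-unilateral temporal digraphs, and $O(cn)$ for always-strong ones with $\bar\delta(D)\le c$. That paper ends with three conjectures:

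1. A lifetime of $O(n\log n)$ suffices when all snapshots are directed cycles.
2. For fixed $c$, a lifetime of $O(n^{2-\epsilon})$ suffices for always-unilateral $D$ with $\bar\delta(D)\le c$.
3. A lifetime of $O(n^{2-\epsilon})$ suffices for always-strong $D$ whose snapshots have bounded independence number.

We prove the first up to a factor $\log^2n$, disprove the second, and prove the third with the optimal bound. We also find the best constant in $O(cn)$.

We begin with the weakest hypothesis (Section 3).

**Theorem 1.** *There is a constant $C$ with the following property. Let $D$ be a temporal digraph on $n\ge2$ vertices, let $d\colon V(D)\to\mathbb N$, and put $N=\sum_v d(v)$. Suppose that every snapshot has a closed spanning walk passing through each vertex $v$ at most $d(v)$ times. If $\ell(D)\ge CN\log^3n$, then $D$ admits a temporal exploration.*

For directed cycles $N=n$, and the known lower bound is $\Omega(n\log n)$ [12, Section 6]. In an undirected graph, a tour of a spanning tree passes through each vertex at most as often as its degree. This gives the following consequence.

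**Corollary 2.** *Let $G$ be an always-connected temporal graph on $n$ vertices. Let $\bar\Delta$ be the average, over all vertices $v$, of the largest degree of $v$ in a snapshot. Then $G$ can be explored from any starting vertex in $O(\bar\Delta n\log^3n)$ snapshots.*

For bounded degree, the previous bounds were $O(n^2/\log n)$ [10], then $O(n^{7/4})$ [9], and most recently the bound $O(n^{3/2}\sqrt{\bar\Delta\log n})$ of Bastide, Groenland, Michel, Rambaud and Smolarova [4]. These authors obtained $O(\bar\Delta n\log^3n)$ for independent, identically distributed random snapshots. Carnevale [5] proved a lower bound of $\Omega(\Delta n\log(n/\Delta))$ for maximum degree $\Delta$ and asked to close the polynomial gap. Corollary 2 closes it up to a polylogarithmic factor. It also gives $O(n\log^3 n)$ when the union of the snapshots is planar or has bounded treewidth, improving $O(n^{3/2}\sqrt{\log n})$ [4] and $O(n^{4/3}\log^{5/2}n)$ [2] respectively.

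A strongly connected digraph of independence number $\alpha$ is covered by $\alpha$ disjoint paths [11]. Joining them cyclically by further paths gives a closed spanning walk passing through each vertex at most $\alpha+1$ times. So Theorem 1 already implies the third conjecture, but here we can find the exact order of growth (Section 4). Let $f(n,\alpha)$ be the least lifetime that guarantees an exploration of every always-strong temporal digraph on $n$ vertices whose snapshots have independence number at most $\alpha$.

**Theorem 3.** *For $2\le\alpha\le n$ we have $f(n,\alpha)=\Theta(\alpha n\log(2n/\alpha))$. Moreover, as $n/\alpha\to\infty$,*
$$f(n,\alpha)=(1+o(1))\,\frac{n\ln(n/\alpha)}{\ln(\alpha/(\alpha-1))}.$$

In particular $f(n,2)\sim n\log_2n$, whereas $f(n,1)=\lfloor 4n/3-1\rfloor$ or less by [12].

If $\bar\delta(D)\le c$, the independence number is at most $c+1$, and the logarithm can be avoided. The proof in [12] gives a lifetime of about $480cn$, against a lower bound of $c(n-c-2)$. We show that the lower bound is asymptotically correct when $c\to\infty$ and $c=o(n)$ (Section 5).

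**Theorem 4.** *For every $\epsilon>0$ there is $c_0$ such that, for $c\ge c_0$, every always-strong temporal digraph $D$ on $n$ vertices with $\bar\delta(D)\le c$ and $\ell(D)\ge(1+\epsilon)cn$ admits a temporal exploration.*

Strong connectivity cannot be weakened in Theorems 3 and 4 (Section 6). Temporal tournaments are explored in $4n/3$ snapshots [12], but one missing arc per snapshot is enough to refute the second conjecture.

**Theorem 5.** *For every $n\ge4$ there is an always-unilateral temporal digraph on $n$ vertices, of lifetime $\lfloor(n-2)^2/4\rfloor$ and with no temporal exploration, in which every snapshot is a tournament with one arc deleted.*

Finally, Theorem 1 of [12] states that in an always-unilateral temporal digraph, any $k$ vertices can be visited within $(k-1)(2n-2-k/2)$ snapshots. We show that this is asymptotically optimal for $k=o(n)$.

**Theorem 6.** *For $2\le k\le n$ there is a temporal digraph on $n$ vertices, of lifetime $(k-1)(2n-1-3k/2)$, whose snapshots are Hamiltonian directed paths and in which some $k$ vertices lie on no common temporal walk.*

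Taking $k\approx2n/3$ raises the lower bound for always-unilateral exploration from $(\frac12-o(1))n^2$ to $(\frac23-o(1))n^2$. We do not improve the upper bound $\frac32n^2$. Section 7 lists what remains open.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and $\log=\log_2$. Adjacency, degrees and independent sets of a digraph refer to its underlying graph. A digraph is *semicomplete* if any two vertices are adjacent.

A temporal walk is a sequence of positions $w_0,\dots,w_t$ such that, for each $i$, either $w_i=w_{i-1}$ or $w_{i-1}w_i$ is an arc of $D_i$. We call $w_i$ the position *at time $i$*. Let $R_t(u)$ be the set of possible positions at time $t$ of a walk starting at $u$, and put $R_t(U)=\bigcup_{u\in U}R_t(u)$. We say that $u$ *reaches* the vertices of $R_{\ell(D)}(u)$.

A strongly connected snapshot has an arc leaving every nonempty proper subset of its vertices. This gives the following standard fact.

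**Observation 7.** *In an always-strong temporal digraph on $n$ vertices, $|R_t(u)|\ge\min(n,t+1)$. Hence any two temporal walks separated by $n-1$ snapshots can be joined, and a lifetime of $(n-1)^2$ guarantees an exploration.*

The remaining tools are needed only in Section 5.

**Lemma 8** ([12, Theorem 3 and Section 5.1]).

(a) *A temporal digraph on $k$ vertices with semicomplete snapshots and lifetime at least $4k/3$ admits a temporal exploration.*

(b) *If $\bar\delta(D)\le c$ and $\ell(D)\ge2c+2$, then every nonempty $X\subseteq V(D)$ contains a vertex that reaches all but at most $c$ vertices of $X$.*

**Lemma 9** (Lovász Local Lemma [7]). *Suppose that each event in a finite family has probability at most $p$ and is mutually independent of all but at most $d$ of the others, where $d\geq 1$. If $4pd\le1$, then with positive probability none of them occurs.*

**Lemma 10** (Loh and Sudakov [13]). *For every $\eta>0$ there is $\gamma>0$ with the following property. Let a graph of maximum degree at most $\Delta$ have its vertices partitioned into classes of size at least $(1+\eta)\Delta$. If every vertex has at most $\gamma\Delta$ neighbours in each class, then some independent set meets every class.*

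## 3 Closed spanning walks

Theorem 1 reduces to the case where all snapshots are directed cycles. In that case we move one walker from every vertex at the same time. Section 3.1 shows that $O(r)$ snapshots allow $r$ disjoint ways of permuting the walkers. Section 3.2 uses this freedom at every dyadic scale to prevent the walkers from revisiting vertices too often.

### 3.1 Matchings in the reachability graph

The *reachability graph* of $D$ is the bipartite graph on two copies of $V=V(D)$ in which $a$ on the left is adjacent to $v$ on the right whenever $a$ reaches $v$.

**Lemma 11.** *Let every snapshot of $D$ be a directed cycle through all $N$ vertices, and let $r\le N$ be a power of two. If $\ell(D)\ge22r$, then the reachability graph contains $r$ edge-disjoint perfect matchings.*

*Proof.* For $A\subseteq V$, call $L_t(v)=\{a\in A: v\in R_t(a)\}$ the *list* of $v$ at time $t$, and put
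$$\Phi_{r,t}(A)=\sum_{v\in V}\min(r,|L_t(v)|).$$
We show that $\Phi_{r,22r}(A)\ge r|A|$ for all $A$. By the max-flow min-cut theorem, the reachability graph then has an $r$-regular spanning subgraph. By Kőnig's theorem, this subgraph splits into $r$ perfect matchings.

We use induction on $r$. The case $r=1$ holds because $a\in L_t(a)$ for all $a\in A$. Let $r=2s$, and suppose that $A$ is an inclusion-minimal set with $\Phi_{r,22r}(A)<r|A|$. Write $L=L_{22r}$. Every vertex reaches at least $r$ vertices by Observation 7, so $|A|>r$. Deleting $a$ from $A$ lowers $\Phi_{r,22r}$ by the number of lists $L(v)$ of size at most $r$ that contain $a$. Minimality therefore gives:

$$\text{each } a\in A \text{ lies in fewer than } r \text{ of the lists } L(v) \text{ of size at most } r.\tag{1}$$

Let $W=\{w\in A:|L(w)|<r\}$ and $\Omega=\sum_{v\notin A}\min(r,|L(v)|)$. Since $\Phi_{r,22r}(A)\ge r|A\setminus W|+\Omega$, we have
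$$\Omega<r|W|.\tag{2}$$
Let $I=\{11r+1,\dots,22r\}$ and $g_t(v)=\min(s,|L_t(v)|)-\min(s,|L_{t-1}(v)|)$. By induction, $\Phi_{s,11r}(A)\ge s|A|$. Also $\Phi_{s,22r}(A)\le s|A|+\Omega$. Hence
$$\sum_{t\in I}\sum_{v\in V}g_t(v)\le\Omega.\tag{3}$$

For $w\in W$, let $B_t(w)$ be the set of vertices that reach $w$ in $(D_{t+1},\dots,D_{22r})$. These sets decrease with $t$ and contain $w$. If $u\in B_t(w)$, then $L_t(u)\subseteq L(w)$. In particular $B_t(w)\cap A\subseteq L(w)$, so $B_t(w)\ne V$.

For $t\in I$, follow the cycle $D_t$ backwards from $w$, and let $u(w,t)$ be the first vertex outside $B_t(w)$. It belongs to $B_{t-1}(w)\setminus B_t(w)$. Thus, for fixed $w$, the vertices $u(w,t)$ are distinct. Moreover, the path of $D_t$ from $u(w,t)$ to $w$ lies in $B_{t-1}(w)$, so it contains fewer than $r$ vertices of $A$.

We now count the $11r|W|$ pairs $(w,t)\in W\times I$ according to the type of $u=u(w,t)$.

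*Type 1: $u\in A$.* Then $u\in L(w)$. So there are fewer than $r|W|$ such pairs.

*Type 2: $u\notin A$ and $|L_{t-1}(u)|\ge s/2$.* Such a vertex $u$ contributes at least $r/4$ to $\Omega$, so by (2) there are fewer than $4|W|$ of them. Fix one. Take the least $t$ with which it occurs in a pair of this type, and choose $a\in L_{t-1}(u)$. Then $a\in L(w)$ for every pair $(w,t')$ of this type with $u(w,t')=u$. By (1), there are fewer than $r$ such vertices $w$, and each gives only one pair. In total there are fewer than $4r|W|$ pairs of type 2.

*Type 3: $u\notin A$ and $|L_{t-1}(u)|<s/2$.* Continue backwards along $D_t$ through $u=u_0,u_1,\dots,u_q$, stopping at the $s$-th vertex of $A$. Let $U_i=L_{t-1}(u_0)\cup\dots\cup L_{t-1}(u_i)$, so that $|U_q|\ge s$. The function $S\mapsto\min(s,|S|)$ is monotone and submodular. Since $L_{t-1}(u_i)\subseteq U_i$ and $L_t(u_i)=L_{t-1}(u_i)\cup L_{t-1}(u_{i+1})$, we get
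$$\min(s,|U_{i+1}|)-\min(s,|U_i|)\le g_t(u_i).$$
Summing over $i$ gives $\sum_{i<q}g_t(u_i)>s/2$.

If $v$ is one of $u_0,\dots,u_{q-1}$, then $w$ is among the first $s+r=3s$ vertices of $A$ met when following $D_t$ forwards from $v$. Each term $g_t(v)$ is therefore used by at most $3s$ pairs. By (2) and (3), the number of pairs of type 3 is at most $6\Omega<6r|W|$.

Altogether there are fewer than $11r|W|$ pairs, a contradiction. ∎

### 3.2 Convoys

A *convoy of depth $j$* in a temporal digraph on $N$ vertices consists of $N$ temporal walks and $2^j$ times, called *checkpoints*. The checkpoints include the first and the last time, and at each checkpoint the walks occupy $N$ distinct vertices. Let $m(W,x)$ be the number of checkpoints at which the walk $W$ is at $x$. Then $\sum_Wm(W,x)=2^j$ for every vertex $x$.

**Lemma 12.** *Let every snapshot of $D$ be a directed cycle through all $N$ vertices, and let $X\subseteq V(D)$. If $2^{j-1}\le N$ and $\ell(D)=11j2^j$, then $D$ has a convoy of depth $j$ with*
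$$\sum_W\sum_{x\in X}m(W,x)^2\le(j+1)2^j|X|.$$

*Proof.* For $j=0$, take the $N$ walks of length zero. For $j\ge1$, put $r=2^{j-1}$. Split the lifetime into intervals of lengths $11(j-1)r$, $22r$ and $11(j-1)r$. By induction, the first and last intervals contain convoys of depth $j-1$ for which the sum is at most $jr|X|$.

Let $W_a$ be the walk of the first convoy that ends at $a$, and let $W'_b$ be the walk of the second convoy that starts at $b$. Define
$$\kappa(a,b)=\sum_{x\in X}m(W_a,x)\,m(W'_b,x).$$
Then $\sum_{a,b}\kappa(a,b)=r^2|X|$. By Lemma 11, the reachability graph of the middle interval has $r$ disjoint perfect matchings. One of them has total $\kappa$-weight at most $r|X|$.

For each edge $ab$ of this matching, join $W_a$ to $W'_b$ through the middle interval, and keep the checkpoints of both convoys. The result is a convoy of depth $j$ whose sum is at most $2jr|X|+2r|X|=(j+1)2^j|X|$. ∎

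*Proof of Theorem 1.* First suppose that all snapshots are directed cycles through $N$ vertices. Let $j=\lfloor\log N\rfloor+1$, let $X$ be a nonempty set of vertices, and take the convoy of Lemma 12. By the Cauchy–Schwarz inequality, the number of pairs $(W,x)$ with $x\in X$ and $m(W,x)>0$ is at least
$$\frac{(2^j|X|)^2}{(j+1)2^j|X|}\ge\frac{N|X|}{j+1}.$$
So one of the $N$ walks visits at least $|X|/(j+1)$ vertices of $X$. It uses at most $22jN$ snapshots.

Apply this repeatedly to the set $X$ of unvisited vertices, reserving $N-1$ snapshots between rounds to join the walks. After $O(j\log N)$ rounds, $X$ is empty. The total lifetime is $O(N\log^3N)$.

In general, we may assume that $N\le n^2$ by Observation 7. Replace each vertex $v$ by $d(v)$ copies. In each snapshot, insert waiting steps into the closed walk until $v$ occurs exactly $d(v)$ times, and assign the occurrences to distinct copies. This gives a directed cycle through all $N$ copies. Each of its arcs projects to an arc of the snapshot or to a waiting step. An exploration of the copies therefore projects to an exploration of $D$, and $\log N\le2\log n$. ∎

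Corollary 2 follows by letting $d(v)$ be the largest degree of $v$ in a snapshot. A prescribed starting vertex costs $n-1$ further snapshots.

## 4 Bounded independence number

We now prove Theorem 3. Throughout this section, put
$$\mu=\frac{\ln(n/\alpha)}{\ln(\alpha/(\alpha-1))},\qquad\text{so that}\qquad(\alpha-1)\ln(n/\alpha)\le\mu\le\alpha\ln(n/\alpha).$$

### 4.1 Upper bound

We first find $\alpha$ vertices that together reach a given set quickly. The proof combines the private-vertex argument of [12, Section 5.1] with random sampling in the style of Clarkson [6].

**Lemma 13.** *Let all snapshots of $D$ have independence number at most $\alpha$, and let $\ell(D)\ge\tau:=7\alpha+\lceil\log\log n\rceil$. Every $X\subseteq V(D)$ has a subset $U$ with $|U|\le\alpha$ and $X\subseteq R_\tau(U)$.*

*Proof.* Suppose that $X\subseteq R_t(U)$, where $U\subseteq X$ and $m=|U|>\alpha$. Say that a set $Y$ *absorbs* $u$ if $R_t(u)\subseteq R_{t+1}(Y)$.

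In any $Z\subseteq U$, at most $\alpha$ vertices $u$ are not absorbed by $Z\setminus\{u\}$. Indeed, choose $x_u\in R_t(u)\setminus R_{t+1}(Z\setminus\{u\})$ for each of them. The vertices $x_u$ are distinct and independent in $D_{t+1}$.

Let $s<m$ and choose an $s$-subset $Y$ of $U$ uniformly at random. If $u$ is uniform in $U\setminus Y$, then, given $Z=Y\cup\{u\}$, it is uniform in $Z$. So it fails to be absorbed by $Y$ with probability at most $\alpha/(s+1)$. Adding the unabsorbed vertices to a suitable $Y$ gives a set $U'\subseteq U$ with
$$X\subseteq R_{t+1}(U')\qquad\text{and}\qquad|U'|\le s+\frac{\alpha(m-s)}{s+1}.$$

The choice $s=\lfloor\sqrt{\alpha m}\rfloor$ gives $|U'|/(4\alpha)\le\sqrt{m/(4\alpha)}$. Starting with $U=X$, we are thus left with at most $8\alpha$ vertices after $\lceil\log\log n\rceil$ snapshots. The choice $s=m-1$ gives $|U'|<m$, so $7\alpha$ further snapshots suffice. ∎

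Next we chain such sets backwards in time, as in [4].

**Lemma 14.** *Let all snapshots of $D$ have independence number at most $\alpha$. Let $X$ be a nonempty set of vertices and $h=\lceil|X|/\alpha\rceil$. If $\ell(D)\ge(h-1)\tau$, then some temporal walk visits $h$ vertices of $X$.*

*Proof.* Put $X_1=X$. For $i<h$, apply Lemma 13 to $X_i$ in the $i$-th interval of $\tau$ snapshots. Let $U_i$ be the resulting set and put $X_{i+1}=X_i\setminus U_i$. The set $X_h$ is nonempty, so we can choose $v_h\in X_h$. For $i=h-1,\dots,1$, choose $v_i\in U_i$ that reaches $v_{i+1}$ in the $i$-th interval. The vertices $v_1,\dots,v_h$ are distinct and lie on one temporal walk. ∎

Start with $X=V(D)$, and repeatedly delete from $X$ the $h$ vertices given by Lemma 14. Join consecutive walks using Observation 7. After $\lceil\mu\rceil$ rounds at most $\alpha$ vertices remain, and $\alpha$ more rounds finish. The values of $h$ sum to $n$, so
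$$f(n,\alpha)\le n\,(\mu+8\alpha+\log\log n+2).\tag{4}$$

### 4.2 Lower bound

We use a variant of the gadget behind Theorem 8 of [12]. Let $A$ be a nonempty set disjoint from $P=\{u_1,\dots,u_p\}$, where $p\ge2$. The *barrier* on $(A,P)$ has $p-1$ snapshots. Its $t$-th snapshot has the following arcs:

- $u_ju_{j+1}$ for $j<p$, and $u_ju_i$ for $i\le j-2$;
- $au_j$ for $a\in A$ and $j\le t$;
- $u_ja$ for $a\in A$ and $j>t$.

Any two vertices that are not both in $A$ are joined by exactly one arc. Each snapshot is strongly connected, since it contains the cycle $(a,u_1,\dots,u_p,a)$ for every $a\in A$.

**Observation 15.** *Even if arcs are added inside $A$, a temporal walk that leaves $A$ during the barrier cannot return to $A$ during the barrier.*

*Proof.* A walk that leaves $A$ in snapshot $t$ arrives at some $u_j$ with $j\le t$. Its index grows by at most one per snapshot. So just before any later snapshot $t'$ its index is less than $t'$, and there is no arc from its position to $A$. ∎

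We repeat the barrier while changing a partition of $A$ into cliques. Hiding a vertex by reassigning targets between phases is also the idea of Carnevale's lower bound [5].

**Lemma 16.** *As $\rho=n/\alpha\to\infty$, we have $f(n,\alpha)\ge(1-o(1))\mu n$.*

*Proof.* Let $|A|=\lceil n/\ln\rho\rceil$ and $p=n-|A|$. Define
$$q=\Big\lceil\frac{\alpha}{\ln\rho}\Big\rceil,\qquad\theta=-\ln\Big(1-\frac q\alpha\Big),\qquad r=\Big\lfloor\frac{\ln\rho-3\ln\ln\rho}{\theta}\Big\rfloor.$$
For large $\rho$ we have $q/\alpha\le2/3$, and so $1/\ln\rho\le\theta\le\ln3$. Thus $r=(1-o(1))\ln\rho/\theta$ and $r\le\ln^2\rho$.

Choose colourings $\chi_1,\dots,\chi_r\colon A\to[\alpha]$ independently and uniformly at random. Given $q$-subsets $C_1,\dots,C_r$ of $[\alpha]$, call $a\in A$ *hidden* if $\chi_i(a)\notin C_i$ for all $i$. The probability that no vertex is hidden is at most
$$\exp(-|A|e^{-\theta r})\le\exp(-\alpha\ln^2\rho)\le e^{-\alpha r}.$$
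There are at most $2^{\alpha r}$ choices of $C_1,\dots,C_r$. We can therefore fix colourings for which every choice leaves a hidden vertex.

For each $i\in[r]$, take $q$ consecutive copies of the barrier on $(A,P)$, with all arcs added inside each colour class of $\chi_i$. All snapshots are strongly connected and have independence number at most $\alpha$. By Observation 15, a temporal walk meets at most one colour class during each copy. It thus sees at most $q$ colours of each $\chi_i$ in the corresponding copies, and it misses a hidden vertex.

The lifetime is $qr(p-1)=(1-o(1))\,n\,(q/\theta)\ln\rho$. If $\alpha\le\ln\rho$, then $q=1$ and $\theta=\ln(\alpha/(\alpha-1))$. Otherwise $q/\alpha\le2/\ln\rho$, and so $q/\theta=(1-o(1))\alpha$. In both cases the lifetime is at least $(1-o(1))\mu n$. ∎

*Proof of Theorem 3.* As $n/\alpha\to\infty$, we have $\alpha=o(\mu)$ and $\ln n\le(\alpha-1)+\ln(n/\alpha)\le2\mu$. So (4) and Lemma 16 give the asymptotic formula. It implies the first assertion whenever $n/\alpha$ exceeds a suitable constant $\rho_0$. In the remaining range, monotonicity gives $f(n,\alpha)\ge f(n,\lfloor n/\rho_0\rfloor)=\Omega(n^2)$ for large $n$, and Observation 7 gives the matching upper bound. ∎

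## 5 Large minimum degree

To prove Theorem 4, we follow the strategy of [12]. Time is divided into passes, each pass has a graph whose independent sets can be visited, and every vertex is assigned to a pass. The new ingredient is a way to make these graphs have degree only $(1+o(1))c$, by leaving a few random vertices out of each pass.

Throughout this section, $K\ge30$ is a fixed integer and $c$ is sufficiently large in terms of $K$. Put $b=4K^3$ and $h=bK^2$.

### 5.1 Travel plans and conflict graphs

The first lemma is the travel plan construction of [12, Section 5.2], with larger parts and explicit timing.

**Lemma 17.** *Let $H_1,\dots,H_{\lfloor n/(Kc)\rfloor}$ be temporal digraphs on the same $n$ vertices, each of lifetime $2c+3$ and with $\bar\delta(H_i)\le c$. The vertices can be partitioned into sets $T_1,\dots,T_g$ of size at most $(K+4)c$, where $g\le n/(Kc)+1$, with the following property. For $j\ge i+2$, every vertex of $T_i$ reaches every vertex of $T_j$ in the concatenation of $H_i$ and $H_{i+1}$.*

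*Proof.* Let $X_1$ be the whole vertex set. If $|X_i|\le Kc$, put $T_i=X_i$ and stop. Otherwise, apply Lemma 8(b) $Kc$ times in the first $2c+2$ snapshots of $H_i$, each time deleting the vertex found from the set under consideration. This gives a set $A_i\subseteq X_i$ of size $Kc$, each vertex of which reaches all but at most $c$ vertices of $Y=X_i\setminus A_i$ in these snapshots.

Let $B_i$ consist of the vertices of $Y$ that have at most $c$ in-neighbours in $Y$ in the last snapshot of $H_i$. Counting the arcs inside $B_i$ gives $|B_i|(|B_i|-1-c)/2\le c|B_i|$, so $|B_i|\le3c+1$. Put $T_i=A_i\cup B_i$ and $X_{i+1}=Y\setminus B_i$.

Every vertex of $A_i$ reaches all of $X_{i+1}$ in $H_i$, because it reaches an in-neighbour of each of these vertices before the last snapshot. In that snapshot, every vertex of $B_i$ has an arc to all but at most $2c$ vertices of $X_{i+1}$. If $i+2\le g$, it can therefore move to $A_{i+1}$, and from there it reaches all of $X_{i+2}$ in $H_{i+1}$. ∎

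A small set can be visited if it is semicomplete in several snapshots. However, the union of the complements of these snapshots may have degree much larger than $c$. We avoid this by merging snapshots at a random scale.

**Lemma 18.** *Let $S$ be a temporal digraph of lifetime $b^h$ with $\bar\delta(S)\le c$. There is a random graph $G$ on $V(S)$ such that:*

1. *every independent set of $G$ with at most $3K^3$ vertices lies on a temporal walk of $S$;*
2. *each vertex has degree greater than $(1+1/K)c$ in $G$ with probability at most $1/K$.*

*Proof.* For an interval $J$ of snapshots, let $G_J$ be the graph of pairs that are non-adjacent throughout $J$. Write $d_J(v)\le c$ for its degrees. If $J'\subseteq J$, then $G_J\subseteq G_{J'}$.

Let $J_0$ be the whole lifetime. For $i<h$, split $J_i$ into $b$ equal intervals, its *children*, and let $J_{i+1}$ be a uniformly random child. Independently choose $i$ uniformly from $\{0,\dots,h-1\}$. Let $G$ be the union of the graphs $G_{J'}$ over the children $J'$ of $J_i$.

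Let $Y$ be independent in $G$. For every child $J'$, the union of the snapshots in $J'$ is semicomplete on $Y$. If $|Y|\le3K^3=3b/4$, then Lemma 8(a), applied to these $b$ unions, gives a walk visiting $Y$. It uses at most one arc from each child, so it yields a temporal walk of $S$.

For the second assertion, note that
$$\deg_G(v)\le c+\sum_{J'}\big(d_{J'}(v)-d_{J_i}(v)\big).$$
The sum is nonnegative, and its expectation is
$$\frac bh\sum_{i=0}^{h-1}\mathbb E\big[d_{J_{i+1}}(v)-d_{J_i}(v)\big]\le\frac{bc}h=\frac c{K^2}.$$
Markov's inequality completes the proof. ∎

### 5.2 The sharp bound

Assigning the vertices to passes is a cooperative colouring problem, and we solve it with Lemma 10, as in [3].

*Proof of Theorem 4.* By Observation 7 we may assume that $n>c$. A *pass* is a sequence of consecutive intervals $S_1,H_1,S_2,H_2,\dots$, followed by $n-1$ connecting snapshots. It has $\lfloor n/(Kc)\rfloor$ intervals $H_i$ of length $2c+3$, and one more interval $S_i$ than that, each of length $b^h$. For large $c$, a pass has length at most $(1+4/K)n$. We use $m=\lceil(1+10/K)c\rceil$ passes. Their total length is at most $(1+\epsilon)cn$ if $K$ is large enough.

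Consider one pass, and let $T_1,\dots,T_g$ be given by Lemma 17. Add empty parts so that the indices split into consecutive $K$-tuples. Delete a uniformly random index from each $K$-tuple, and sample a graph $G_i$ for each $S_i$ by Lemma 18. All these choices are independent.

A *block* is the union of the parts in a maximal run of undeleted indices. It has at most $2K(K+4)c$ vertices, so we can split it into at most $3K^3$ groups of at most $c/K$ vertices. If the run starts with index $a$, say that two vertices of the block *conflict* if they are adjacent in $G_a$ or belong to the same group. A vertex of the block is *available* if its degree in $G_a$ is at most $(1+1/K)c$. Vertices outside the blocks are unavailable.

Each vertex is thus unavailable with probability at most $2/K$. An available vertex has at most $(1+2/K)c$ conflicts.

**Claim.** *Every conflict-free set $Y$ of available vertices can be visited in the pass, before its connecting snapshots.*

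Indeed, in a block starting with index $a$, the set $Y$ has at most $3K^3$ vertices, and they are independent in $G_a$. So they can be visited during $S_a$. Suppose that this visit ends at a vertex of $Y$ in $T_i$, and that the next block meeting $Y$ starts with index $a'$. Then $a\le i\le a'-2$, so $H_i$ and $H_{i+1}$ lie between $S_a$ and $S_{a'}$. By Lemma 17, they allow us to move to any vertex of the next block. This proves the claim.

Make the random choices independently in all passes. Let $E_v$ be the event that $v$ is unavailable in more than $3m/K$ passes. By Hoeffding's inequality, $\mathbb P(E_v)\le e^{-2m/K^2}$.

In each pass, the availability of $v$ depends only on the choices attached to its own $K$-tuple and to the preceding one. Hence $E_v$ is mutually independent of all but at most $3K(K+4)cm$ of the other events. For large $c$, Lemma 9 gives an outcome in which every vertex is available in at least $(1-3/K)m\ge(1+6/K)c$ passes.

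Form a graph on the pairs $(v,j)$ such that $v$ is available in pass $j$. Join $(v,j)$ to $(v',j)$ if $v$ and $v'$ conflict in pass $j$, and partition the pairs by their first coordinate. The maximum degree is at most $\Delta=(1+2/K)c$, and every class has size at least $(1+3/K)\Delta$. Each pair has at most one neighbour in each class.

By Lemma 10, we can assign every vertex to a pass in which it is available so that no conflict occurs. The claim gives a walk in each pass, and the connecting snapshots join these walks into an exploration. ∎

## 6 Always-unilateral temporal digraphs

Both constructions in this section use vertices $x_1,\dots,x_k$ and $P=\{u_1,\dots,u_p\}$, where $k+p=n$. Their lifetime is divided into $k-1$ phases, and in phase $i$ the set $P$ separates $x_i$ from $x_{i+1}$.

*Proof of Theorem 5.* Let $k=\lfloor n/2\rfloor$. Phase $i$ is the barrier of Section 4.2 on $(\{x_i,x_{i+1}\},P)$, with the following arcs added to each snapshot:

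- $x_jx_{j'}$ for all $j<j'$ with $(j,j')\ne(i,i+1)$;
- all arcs from $\{x_1,\dots,x_{i-1}\}$ to $P$;
- all arcs from $P$ to $\{x_{i+2},\dots,x_k\}$.

Each snapshot is a tournament minus the arc between $x_i$ and $x_{i+1}$. Its strong components are
$$\{x_1\},\dots,\{x_{i-1}\},\quad P\cup\{x_i,x_{i+1}\},\quad\{x_{i+2}\},\dots,\{x_k\},$$
and each has arcs to all later ones. So it is unilateral. The lifetime is $(k-1)(p-1)=\lfloor(n-2)^2/4\rfloor$.

By Observation 15, neither of $x_i$ and $x_{i+1}$ reaches the other during phase $i$. Before phase $i$, no arc leaves $\{x_{i+1},\dots,x_k\}$. During phase $i$, no walk goes from this set to $\{x_1,\dots,x_i\}$. After phase $i$, no arc enters $\{x_1,\dots,x_i\}$. Hence no temporal walk visits $x_i$ after $x_{i+1}$.

Suppose that there is an exploration, and let $t_i$ be the time of its first visit to $x_i$. Then $t_1<\dots<t_k$. If $t_i\ge(i-1)(p-1)$, then $t_{i+1}>i(p-1)$, because $x_i$ cannot reach $x_{i+1}$ during phase $i$. By induction, $t_k$ exceeds the lifetime, a contradiction. ∎

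The last construction extends the path construction of [12, Section 3.2] by a set $P$ that is used twice in every phase.

*Proof of Theorem 6.* The first part of phase $i$ consists of $p+i-1$ copies of the path
$$(x_i,\ x_1,\dots,x_{i-1},\ u_1,\dots,u_p,\ x_{i+1},\dots,x_k).$$
The second part consists of $p$ copies of the path
$$(x_{i+1},\ u_1,\dots,u_p,\ x_1,\dots,x_i,\ x_{i+2},\dots,x_k).$$
The lifetime is $\sum_{i=1}^{k-1}(2p+i-1)=(k-1)(2n-1-3k/2)$.

Write $X_i=\{x_1,\dots,x_i\}$ and $F_i=\{x_{i+1},\dots,x_k\}$. We prove the following by induction on $i\in[k-1]$: *at the end of phase $i$, a walk that has visited $x_{i+1}$ is outside $X_i$ and has missed a vertex of $X_i$.* The case $i=k-1$ gives the theorem.

Consider such a walk. The vertex $x_{i+1}$ has no in-neighbour in the second part of phase $i$, so it has been visited by the end of the first part. Up to that time, no arc leaves $F_i$. The walk is therefore in $F_i$ at that time, and it stays in $F_i\cup P$ during the second part.

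At the start of phase $i$ the walk is not at $x_i$, since the first part is too short to go from $x_i$ to $F_i$. If it has not yet visited $x_i$, then it misses $x_i$ throughout the phase, as $x_i$ has no in-neighbour in the first part. Otherwise $i\ge2$, and by induction the walk has missed a vertex of $X_{i-1}$ and is in $P\cup F_i$. It cannot leave $P\cup F_i$ in the first part, so it still misses that vertex at the end of the phase. ∎

## 7 Future work

Theorem 1 falls short of the first conjecture of [12] by a factor $\log^2n$. One logarithm is lost because each scale in Lemma 12 uses its own snapshots. The other is lost because each scale contributes equally to the repeated visits. The following statement would remove both. By the proof of Theorem 1, it would also give the bound $O(\Delta n\log n)$ for undirected graphs of maximum degree $\Delta$.

**Conjecture 19.** *There is a constant $C$ with the following property. If $D$ consists of $Cn$ directed cycles through the same $n$ vertices, then for every $X\subseteq V(D)$ some temporal walk visits at least $|X|/C$ vertices of $X$.*

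For always-unilateral temporal digraphs, the optimal lifetime now lies between $(\frac23-o(1))n^2$ and $\frac32n^2$.

**Problem 20.** *Does a lifetime of $(\frac23+o(1))n^2$ guarantee an exploration of every always-unilateral temporal digraph?*
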